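\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{braket}

\begin{document}

\title{Single electron clock interferometer with two travelling twins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A clock that follows two world lines in superposition reads two proper times, and its interference pattern collapses and revives once for every period by which the readings differ. For an electron in a Penning trap, synchrotron radiation has been estimated to restrict the number of revivals to $3/(8\pi\alpha)\approx16$, where $\alpha$ is the fine structure constant. Here we show that this number is within 5\% of the optimum when one of the two twins stays at rest, and that it can be exceeded by an arbitrarily large factor, at the same contrast, when both travel. One additional mm-wave tone close to the relativistic bistability of the cyclotron motion is sufficient, and it leaves the clock coherent. The gain is paid for in radiation. We prove that no control sequence gives more than of order $\sqrt{Q}/\alpha$ revivals for $Q$ emitted photons, with a prefactor that is sharp at high contrast, and that the single tone reaches this limit up to a factor of order $\sqrt{\ln Q}$.
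\end{abstract}

\maketitle

\section*{Introduction}
In relativity every world line carries its own time. Clocks flown around the Earth~\cite{Hafele} and slowly moving trapped ions~\cite{Chou} have confirmed this for classical trajectories. Quantum theory allows one clock to take two world lines at once, and Zych et al.\ pointed out that the difference of the two proper times then shows up in interference~\cite{Zych}. The reading of the clock labels the path, so the fringes fade when the readings differ by half a period and return when they differ by a whole one. For a body with many internal frequencies the same mechanism leads to decoherence~\cite{Pikovski}. The revivals distinguish the effect from an ordinary loss of contrast.

The effect has been simulated with magnetic field gradients~\cite{Margalit}, and there are several proposals for observing it. They include atom interferometers~\cite{Loriani,Roura} and optical ion clocks, for which Sorci et al.\ predict that squeezed motion lowers the visibility to about $0.93$, well before a first revival~\cite{Sorci}. Zeng has stressed that dephasing of the clock alone can be imitated by a classical random proper time, so that the paths should be recombined coherently~\cite{Zeng}. The proposal of Bushev et al.~\cite{Bushev} offers both recombination and revivals. Its clock is the spin of a trapped electron and its arms are the Landau levels $0$ and $l$. Radiative decay of the upper arm restricts it to $3/(8\pi\alpha)\approx16$ revivals, for every magnetic field and every $l$.

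A cavity can slow this decay~\cite{Peil}. It has remained open, to our knowledge, whether the count can be raised at a given emission rate. There is reason for doubt, since the kinetic energy that slows the clock also sets the radiated power. Emitted photons thus keep a record of the proper time, an obstacle that also arises for post-selected superpositions of clock rates~\cite{Aharonov}.

In this article, we determine how many revivals the radiation permits. After setting up the model, we derive one bound for interferometers with a resting twin and another for all interferometers. We then describe a driven scheme that exceeds the first bound without limit and nearly saturates the second, derive its signal with controlled errors, and estimate the experimental parameters.

\section*{Clock interferometer with a radiating electron}
To lowest relativistic order the levels of the electron are $\hbar\omega_c(n+s)-\frac12\hbar\delta(n+s)^2$, up to terms that depend on the spin alone~\cite{Brown,Bushev}. Here $n$ is the cyclotron quantum number, $s=0,1$ labels spin down and up, $\omega_c=eB/m$, and $\delta=\hbar\omega_c^2/mc^2$. We divide Hamiltonians by $\hbar$ and use a frame rotating at $\omega_c-\Lambda\delta$, with $\Lambda$ arbitrary for now. At zero temperature the cyclotron motion obeys the standard master equation~\cite{Enzer,Rigo}
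\begin{align}
\dot\rho&=-i[H,\rho]+\gamma\left(a\rho a^\dagger-\tfrac12\{\hat n,\rho\}\right),\label{master}\\
H&=(\Lambda\delta-\theta)\hat n-\tfrac12\delta\,\hat n^2+H_c(t),\label{ham}
\end{align}
where $\hat n=a^\dagger a$, $\theta=s\delta$, and $H_c$ describes the applied controls. The free-space emission rate is $\gamma=\frac43\alpha\delta$. All our results are statements about this model.

The term $-\theta\hat n$ is the time dilation. A clock level of energy $\hbar\omega$ would have $\theta=\omega\,\hbar\omega_c/mc^2$, so the interval $0\le\theta\le\delta$ covers all clocks that tick no faster than the spin. We let $H_c$ be arbitrary, except that it does not depend on $\theta$ and has no access to the emitted radiation. It may act on auxiliary systems, which includes measurements, feedback and error correction.

The sequence starts in $(\ket{\psi_0}+e^{i\vartheta}\ket{\psi_1})/\sqrt2$ with orthonormal arms $\psi_j$. It ends with the measurement of an observable $M$ of the electron and the auxiliary systems, with $\|M\|\le1$. Let $\Psi_j$ be the final state, radiation included, that evolves from $\psi_j$. The part of $\langle M\rangle$ that depends on $\vartheta$ is $\mathrm{Re}\,(e^{i\vartheta}A)$, where
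\begin{equation}\label{amp}
A(\theta)=\braket{\Psi_0|M|\Psi_1}.
\end{equation}
With the spin in an equal superposition the fringe visibility is $|A(0)+A(\delta)|/2$. It collapses and revives as the two amplitudes wind around each other. We therefore characterize an interferometer by its contrast and its number of revivals,
\begin{equation}\label{defN}
V=\min_{0\le\theta\le\delta}|A|,\qquad
N_m=\frac1{2\pi}\left|\int_0^\delta\partial_\theta\arg A\,d\theta\right|.
\end{equation}
The proper time difference read by the spin is $\Delta\tau=2\pi N_m/\omega_c$. Requiring contrast on the whole interval is essential. Otherwise a narrow-band pulse could address one spin state and give it any phase, unrelated to an elapsed time.

For the undriven arms $\ket0$ and $\ket l$, held for a time $T$, one finds $A=e^{i\theta lT-\gamma lT/2}$ up to a phase independent of $\theta$. The choice $T=1/\gamma l$ of Ref.~\cite{Bushev} gives
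\begin{equation}\label{old}
V=e^{-1/2},\qquad N_m=\frac{\delta}{2\pi\gamma}=\frac{3}{8\pi\alpha}\approx16.4 .
\end{equation}

\section*{Revival limit for a twin at rest}
In this section we show that Eq.~\eqref{old} is nearly optimal among all sequences in which arm $0$ remains in the lowest Landau level. Every such sequence obeys
\begin{equation}\label{rest}
N_m\le\frac{3}{8\pi\alpha}\left(\frac1V-V\right).
\end{equation}
At $V=e^{-1/2}$ the right-hand side is $17.05$. No state of the travelling twin and no error correction improves on Ref.~\cite{Bushev} by more than 4.3\%.

Here and in the next section we cut the ladder at an arbitrary level and take $H_c$ bounded, so that all series converge. Neither cut enters the bounds, which therefore extend to limits of such sequences. The component of $\Psi_j$ with $q$ photons emitted at times $t_1<\dots<t_q$ is
\begin{equation}\label{jumps}
\gamma^{q/2}\,U_z(T,t_q)\,a\cdots a\,U_z(t_1,0)\ket{\psi_j},
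\end{equation}
where $U_z$ is generated by $H|_{\theta=0}-z\hat n$ and $z=\theta+i\gamma/2$. Time dilation and damping enter $U_z$ only through this one complex number.

A resting twin emits nothing, and its final state $\psi_0'$ does not depend on $z$. Only the term $q=0$ of the other arm can interfere with it, so $A=\braket{\psi_0'|MU_z(T,0)|\psi_1}$. For $\mathrm{Im}\,z>0$ the operator $U_z$ is analytic and a contraction, because $\hat n\ge0$. The Schwarz--Pick lemma states that an analytic function bounded by one on the upper half-plane satisfies $|A'(z)|\le(1-|A|^2)/(2\,\mathrm{Im}\,z)$~\cite{Garnett}. Hence $|\partial_\theta\arg A|\le(V^{-1}-V)/\gamma$, and integration over $\theta$ gives Eq.~\eqref{rest}.

\section*{Photon cost of a proper time difference}
Now let both twins move. Arm $j$ emits on average $\gamma\int\langle\hat n\rangle_j\,dt$ photons, and we write $Q_j$ for the maximum of this number over $0\le\theta\le\delta$. Then every sequence obeys
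\begin{equation}\label{general}
N_m\le\frac{3}{8\pi\alpha}\left(\sqrt{Q_0}+\sqrt{Q_1}\right)\sqrt{V^{-2}-1}.
\end{equation}

To derive this, we regard $\gamma$ as a variable. Let $\hat q$ count the emitted photons. By Eq.~\eqref{jumps}, $\Psi_j$ is $\gamma^{\hat q/2}$ times an analytic function of $z$, and so
\begin{equation}
\partial_\theta\Psi_j=-2i\,\partial_\gamma\Psi_j+\frac i\gamma\,\hat q\,\Psi_j .
\end{equation}
The operator $\hat q$ commutes with $M$ and cancels in the derivative of Eq.~\eqref{amp}, leaving
\begin{equation}\label{dA}
\partial_\theta A=2i\braket{\partial_\gamma\Psi_0|M\Psi_1}-2i\braket{M\Psi_0|\partial_\gamma\Psi_1}.
\end{equation}
The overlap of the final states of one arm at two emission rates is $\braket{\Psi_j(\gamma')|\Psi_j(\gamma)}=\mathrm{Tr}\,\sigma(T)$. Here $\sigma(0)=\ket{\psi_j}\!\bra{\psi_j}$, and summing Eq.~\eqref{jumps} over all emission records gives the two-sided equation~\cite{Gammelmark}
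\begin{equation}
\dot\sigma=-i[H,\sigma]+\sqrt{\gamma\gamma'}\,a\sigma a^\dagger-\tfrac\gamma2\hat n\sigma-\tfrac{\gamma'}2\sigma\hat n .
\end{equation}
Taking the trace shows that the overlap equals
\begin{equation}
1-\tfrac12\left(\sqrt\gamma-\sqrt{\gamma'}\right)^2\int_0^T\mathrm{Tr}(\hat n\sigma)\,dt .
\end{equation}
Its first derivative and its mixed second derivative at $\gamma'=\gamma$ yield $\braket{\Psi_j|\partial_\gamma\Psi_j}=0$ and $\|\partial_\gamma\Psi_j\|^2\le Q_j/4\gamma^2$. The first term of Eq.~\eqref{dA} thus involves only the part of $M\Psi_1$ orthogonal to $\Psi_0$, whose norm is at most $\sqrt{1-|A|^2}$. The second term is treated in the same way, and
\begin{equation}
|\partial_\theta A|\le\gamma^{-1}\left(\sqrt{Q_0}+\sqrt{Q_1}\right)\sqrt{1-|A|^2}.
\end{equation}
Division by $|A|$ and integration give Eq.~\eqref{general}.

The square root has the same origin as the known bound $4Q/\gamma^2$ on the quantum Fisher information for the frequency of a lossy mode~\cite{Demkowicz,Wan,Gorecki}. That bound has no factor that vanishes as $V\to1$. With this factor, Eq.~\eqref{general} is sharp at high contrast, as the following idealized sequence shows.

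Label the arms by an auxiliary qubit and start them in coherent states with amplitudes $\beta_1>\beta_0\ge0$. Choose $H_c$ so that $H=\Omega(a^\dagger-\beta_j)(a-\beta_j)-\theta\hat n$ in arm $j$, and undo the displacements before measuring the qubit. The dynamics is linear, so each arm stays coherent, with an amplitude within $O(1/\Omega)$ of $\beta_j$. As $\Omega\to\infty$ the arms collect the phases $\theta\beta_j^2T$ and emit coherent fields with $Q_j=\gamma T\beta_j^2$. The overlap of these fields is $V=\exp[-\frac12(\sqrt{Q_1}-\sqrt{Q_0})^2]$, and
\begin{equation}\label{coherent}
N_m=\frac{3}{8\pi\alpha}\left(\sqrt{Q_0}+\sqrt{Q_1}\right)\sqrt{2\ln(1/V)} .
\end{equation}
The ratio of the bound~\eqref{general} to this value is $1.31$ at $V=e^{-1/2}$ and tends to one as $V\to1$.

The example also identifies the mechanism. The clock responds to $Q_1-Q_0$, whereas the radiation distinguishes the arms only through $\sqrt{Q_1}-\sqrt{Q_0}$. A large motion common to both twins hides their age difference in the shot noise of the emitted field.

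\section*{Single electron interferometer with two travelling twins}
Here we show that an electron can use this mechanism without auxiliary systems or arm-dependent forces. We keep the Ramsey sequence of Ref.~\cite{Bushev} with the arms $\ket0$, $\ket1$ and $M=\ket0\!\bra1+\ket1\!\bra0$. As in the count~\eqref{old}, the two $\pi/2$ pulses are taken to be ideal. Between them we apply one tone at the frequency $\omega_c-\Lambda\delta$, below the cyclotron resonance:
\begin{equation}\label{drive}
\begin{gathered}
H_c=fa^\dagger+f^*a,\\
f=-\delta(\Lambda-\beta^2)\beta+i\dot\beta+\tfrac i2\gamma\beta .
\end{gathered}
\end{equation}
The real function $\beta(t)$ is the amplitude of the forced classical orbit. Because of the relativistic mass increase this orbit loses stability at $\beta^2\simeq\Lambda/3$. The resulting bistability was predicted by Kaplan~\cite{Kaplan} and observed with one electron by Gabrielse, Dehmelt and Kells~\cite{Gabrielse}. Its dressed states were studied in Ref.~\cite{Enzer}.

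We approach this threshold from below. For a chosen $R\ge1$, define
\begin{equation}\label{params}
\beta_R^2=\Lambda\,\frac{R-1}{3R-1},\qquad
\epsilon=\frac{R^{5/4}}{\sqrt\Lambda},\qquad
t_r=\frac{\epsilon}{\delta R}.
\end{equation}
The amplitude $\beta$ rises linearly from $0$ to $\beta_R$ in the time $t_r$, is held for a time $T$, and returns linearly to $0$ in the time $t_r$. During the hold the kinetic energies of the arms will differ by $L$ quanta, and their coherence will decay at the rate $\Gamma/2$, where
\begin{equation}\label{LG}
L=\tfrac12\sqrt R\,(3R-1),\qquad
\Gamma=\gamma\left(\sqrt R+\frac1{\sqrt R}-1\right).
\end{equation}

The precise statement is as follows. There is a constant $\epsilon_0>0$ such that, for $\Lambda\ge3$, $\epsilon\sqrt{\ln\Lambda}\le\epsilon_0$, $T\le1/\Gamma$ and $0\le\theta\le\delta$,
\begin{equation}\label{mainA}
\left|A(\theta)-e^{i\varphi(\theta)-\Gamma T/2}\right|\le2\alpha R^{-3/2}+O(\epsilon).
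\end{equation}
The phase $\varphi$ is real, continuous in $\theta$ and affine in $T$, and
\begin{equation}\label{mainphi}
\varphi(\delta)-\varphi(0)=\delta LT\left[1+O(\epsilon^2)\right]+O(\epsilon R).
\end{equation}
All implied constants are independent of $R$, $\Lambda$, $T$ and $\theta$.

At $T=1/\Gamma$ the contrast is thus $e^{-1/2}$, as in Eq.~\eqref{old}, up to the error in Eq.~\eqref{mainA}. That error changes the winding of $A$ by at most $0.01+O(\epsilon)$ cycles. To within $0.01$, the number of revivals is
\begin{equation}\label{main}
N_m=\frac{3}{8\pi\alpha}\,\frac{R(3R-1)}{2(R-\sqrt R+1)}\,\left[1+O(\epsilon)\right].
\end{equation}
The gain $\gamma L/\Gamma$ over Eq.~\eqref{old} equals one for $R=1$, where the drive vanishes. It is never less than $R$, and it grows like $3R/2$. Since $\epsilon$ can be made arbitrarily small for every $R$, the number of revivals is unbounded.

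We will also show that $Q_j=O(R^2/\epsilon^2)$. Take $\Lambda$ to be a sufficiently large multiple of $R^{5/2}\ln R$ and let $R\to\infty$. Then $V\to e^{-1/2}$ and $Q=\max_jQ_j=O(R^2\ln R)$, so that
\begin{equation}\label{optimal}
N_m\ge\frac{\mathrm{const}}{\alpha}\sqrt{\frac{Q}{\ln Q}} .
\end{equation}
By Eq.~\eqref{general}, no other control of the electron can do better by more than a factor of order $\sqrt{\ln Q}$. The next three sections derive these statements.

\section*{Dressed states of the driven cyclotron}
We remove the common orbit by the displacement $a=\beta+b$. The choice~\eqref{drive} cancels the linear terms that come from the drive, the moving frame and the damping. The master equation keeps its form, with $b$ in place of $a$ in the dissipator. With $n_b=b^\dagger b$ and $x=(b+b^\dagger)/\sqrt2$, and up to a number independent of $\theta$,
\begin{align}
H={}&\delta(\Lambda-\beta^2)n_b-\delta\beta^2x^2-\frac{\delta\beta}{\sqrt2}\{x,n_b\}-\frac\delta2n_b^2\nonumber\\
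&-\theta\left(\beta^2+\sqrt2\,\beta x+n_b\right).\label{Hdisp}
\end{align}
The first two terms describe an oscillator with stiffnesses $\delta(\Lambda-3\beta^2)$ and $\delta(\Lambda-\beta^2)$ in its two quadratures, as in the usual linearization of a Kerr mode~\cite{Drummond}. Their ratio $r=(\Lambda-\beta^2)/(\Lambda-3\beta^2)$ grows from $1$ to $R$ during the ramp.

We diagonalize this oscillator by $b=ud+vd^\dagger$, with $u=\cosh\xi$, $v=\sinh\xi$ and $e^{4\xi}=r$. Writing $\hat k=d^\dagger d$, $C=\cosh2\xi$ and $S=\sinh2\xi$, we have
\begin{gather}
x=r^{1/4}\,\frac{d+d^\dagger}{\sqrt2},\quad n_b=C\hat k+v^2+\frac S2(d^2+d^{\dagger2}),\label{nb}\\
\nu=\frac{2\sqrt r\,\Lambda\delta}{3r-1},\qquad \delta\beta^2=\nu S,\label{nu}
\end{gather}
where $\nu$ is the oscillator frequency. From now on $\ket k$ denotes an eigenstate of $\hat k$. It is the Landau level $k$ at both ends of the sequence. In the frame that follows $\xi(t)$ the Hamiltonian is $H=\nu(\hat k+W_1+W_2)-\theta\beta^2$, with
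\begin{align}
\nu W_1&=-\frac{\delta\beta}{\sqrt2}\{x,n_b\}-\sqrt2\,\theta\beta x+\frac{i\dot\xi}{2}(d^2-d^{\dagger2}),\nonumber\\
\nu W_2&=-\frac\delta2n_b^2-\theta n_b .
\end{align}

Throughout the sequence $\beta^2\le\Lambda/3$, $C\le\sqrt R$, and $\frac23\Lambda\delta/\sqrt R\le\nu\le\Lambda\delta$. Moreover $|\dot\xi|=|\beta\dot\beta|(3r-1)^2/(4r\Lambda)\le R/t_r$. As polynomials in $d$ and $d^\dagger$, therefore, $W_1$ has degree at most three and coefficients $O(\epsilon)$, while $W_2$ has degree at most four and coefficients $O(\epsilon^2)$. This remains true for complex $|\theta|\le2\delta\sqrt R$. On each ramp every coefficient is a sum of products of monotone factors, so its total variation in time is of the same order, including the jumps of $\dot\xi$.

The forced orbit is only metastable, and the perturbation series around it need not converge. We therefore truncate the series at a suitable high order, a standard device for semiclassical eigenvalues~\cite{Toloza}. Fix $k\le3$. Let $\phi^{(j)}$ and $e^{(j)}$ be the Rayleigh--Schr\"odinger coefficients of $\lambda^j$ for level $k$ of $\hat k+\lambda W_1+\lambda^2W_2$, with $\braket{k|\phi^{(j)}}=0$ for $j\ge1$. We claim that, for some constant $K$,
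\begin{equation}\label{gevrey}
\|\phi^{(j)}\|,\ |e^{(j)}|\le\left(K\epsilon\sqrt j\right)^j,\qquad j\ge1 .
\end{equation}

Each power of $\lambda$ raises the level by at most three. Order $j$ can thus be computed with the matrix restricted to levels up to $p=k+3j$. There $\|W_1(\hat k+1)^{-1}\|=O(\epsilon\sqrt p)$ and $\|W_2(\hat k+1)^{-1}\|=O(\epsilon^2p)$. On the circle $|\zeta-k|=\frac12$ we have $\|(\hat k+1)(\zeta-\hat k)^{-1}\|\le10$. Hence $\|(\lambda W_1+\lambda^2W_2)(\zeta-\hat k)^{-1}\|\le\frac15$ whenever $|\lambda|$ is below a small multiple of $1/\epsilon\sqrt p$. The Neumann series of the resolvent then converges on the circle, and the spectral projector~\cite{Kato} is analytic in $\lambda$ and within $\frac14$ of $\ket k\!\bra k$. The eigenvector and the eigenvalue are analytic and bounded on this disc, and Cauchy's estimate gives Eq.~\eqref{gevrey}.

Let $J=\lceil2\ln\Lambda\rceil$, and choose $\epsilon_0$ so that $K\epsilon\sqrt J\le1/e$. We define the dressed states and their energies by
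\begin{equation}
\phi_k=\sum_{j=0}^J\phi^{(j)},\qquad E_k=\nu\sum_{j=0}^Je^{(j)}-\theta\beta^2 .
\end{equation}
For fixed $j_0$ and $j_0\le j\le J$, the bound~\eqref{gevrey} is at most $(K\epsilon\sqrt j)^{j_0}e^{j_0-j}$. Each tail of these sums is thus $O(\epsilon^{j_0})$, even when weighted by a power of $j$. In the eigenvalue equation only $O(J^2)$ terms of order higher than $J$ fail to cancel, and their sum is $O(J^2e^{-J})$. Consequently
\begin{equation}\label{quasi}
\begin{gathered}
\|(\hat k+1)(\phi_k-\ket k)\|=O(\epsilon),\\
\|(H-E_k)\phi_k\|=O(\nu\Lambda^{-3/2}).
\end{gathered}
\end{equation}

These estimates also hold for complex coefficients of twice the size. By Cauchy's estimate, $\phi_k$ is then a Lipschitz function of the coefficients of $W_1/\epsilon$ and $W_2/\epsilon^2$, with constant $O(\epsilon)$. Its total variation in time is therefore $O(\epsilon)$. The second line of Eq.~\eqref{quasi} also integrates to $O(\epsilon)$ over the sequence, because $\int\nu\,dt=O(\Lambda)$ and $\Lambda^{-1/2}\le\epsilon$. By Duhamel's formula, the Hamiltonian evolution carries $\ket k$ along $e^{-i\int E_kdt}\phi_k$ with an error $O(\epsilon)$. We set
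\begin{equation}
\varphi(\theta)=-\int(E_1-E_0)\,dt .
\end{equation}

During the hold $W_1$ is odd and $W_2$ is even under $d\to-d$, so the odd orders of the energy vanish. In normal order,
\begin{equation}
\nu W_1=g_3d^3+g_1d^\dagger d^2+hd+\mathrm{h.c.},
\end{equation}
where $g_3=-\frac12\delta\beta R^{1/4}S$ and $g_1=-\delta\beta R^{1/4}(C+S/2)$. The linear coefficient is $h=h_0-\theta\beta R^{1/4}$, with $h_0$ real and independent of $\theta$. Second-order perturbation theory gives
\begin{align}
E_k={}&\nu k-\theta(\beta^2+Ck+v^2)\nonumber\\
&-\tfrac\delta2\left[(Ck+v^2)^2+\tfrac12S^2(k^2+k+1)\right]\nonumber\\
&-\tfrac1\nu\left[g_3^2(3k^2+3k+2)+g_1^2(3k^2-k)\right]\nonumber\\
&-\tfrac1\nu\left[4g_1hk+h^2\right]+O(\nu\epsilon^4).\label{Ek}
\end{align}
The remainder is analytic for $|\theta|\le2\delta\sqrt R$, and $\nu\epsilon^2$ is of order $\delta R^2$. Its $\theta$-derivative is therefore $O(\epsilon^2R^{3/2})$. Using Eq.~\eqref{nu}, $C=(R+1)/2\sqrt R$ and $S=(R-1)/2\sqrt R$, we obtain
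\begin{align}
-\partial_\theta(E_1-E_0)&=C+4S\sqrt R\left(C+\tfrac S2\right)+O(\epsilon^2R^{3/2})\nonumber\\
&=L\left[1+O(\epsilon^2)\right].\label{slope}
\end{align}
On the ramps $e^{(1)}=0$ as well, so $E_1-E_0-\nu=O(\Lambda\delta\epsilon^2)$ on the same disc in $\theta$. By Cauchy's estimate the ramps contribute $O(\Lambda\delta\epsilon^2t_r/\sqrt R)=O(\epsilon R)$ to $\varphi(\delta)-\varphi(0)$. This proves Eq.~\eqref{mainphi}.

Drives and squeezing are established ways to strengthen dispersive couplings between quantum modes~\cite{Zhang,Eickbusch,Tiwari}. Here the squeezing by itself gives only the term $C$ in Eq.~\eqref{slope}, which does not outgrow $\Gamma/\gamma=2C-1$. The gain comes from the second term. Near the threshold the well is skewed, and the centres of the two dressed states differ by a fraction $O(\epsilon)$ of their width. This shift adds little to the decoherence, but on a large orbit it changes the kinetic energy by many quanta.

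\section*{Radiative decay of the dressed arms}
The amplitude $A$ is the trace of $M$ times the operator that evolves from $\ket1\!\bra0$. Let $X_{jk}=\ket{\phi_j}\!\bra{\phi_k}$ and $\mathcal DX=bXb^\dagger-\frac12\{n_b,X\}$. We estimate errors in the trace norm, which the evolution cannot increase. Since $\|\mathcal DX_{jk}\|_1=O(C)$, damping during the ramps contributes $O(\gamma\sqrt R\,t_r)=O(\epsilon)$.

During the hold, Eqs.~\eqref{nb} and~\eqref{quasi} give
\begin{align}
\mathcal DX_{10}={}&-\frac{\Gamma}{2\gamma}X_{10}+\sqrt2\,v^2X_{21}+O(\epsilon C)\nonumber\\
&+\frac S2\left(X_{01}-\sqrt{\tfrac32}\,X_{30}-\tfrac1{\sqrt2}X_{12}\right).\label{DX}
\end{align}
The first term is the expected decay, with $\Gamma=\gamma(C+2v^2)$. We denote the other four terms by $d_{jk}X_{jk}$ and show that they are off resonance. Their detunings are $\omega_{jk}=E_j-E_k-E_1+E_0$. For the three terms in the second line, $|\omega_{jk}|=2\nu[1+O(\epsilon^2)]$. The remaining detuning is the dressed anharmonicity, which by Eq.~\eqref{Ek} is
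\begin{equation}
\omega_{21}=-\delta\left(C^2+\tfrac12S^2\right)-\frac6\nu\left(g_1^2+g_3^2\right)+O(\nu\epsilon^4).
\end{equation}
Since $6g_1^2/\nu=3\delta(R-1)(3R+1)^2/16R$, it follows that
\begin{equation}\label{chi}
|\omega_{21}|\ge\delta\left[1+\tfrac{27}{16}R(R-1)\right]\left[1-O(\epsilon^2)\right].
\end{equation}

Now set $X=X_{10}+\sum y_{jk}X_{jk}$, with $y_{jk}=-i\gamma d_{jk}/\omega_{jk}$. Three of these coefficients are $O(\gamma C/\nu)=O(\epsilon^2)$. For the fourth, $v^2\le(R-1)/4\sqrt R$ and Eq.~\eqref{chi} give
\begin{equation}\label{y21}
|y_{21}|\le0.28\,\alpha R^{-3/2}\left[1+O(\epsilon^2)\right].
\end{equation}
Let $\mathcal L$ be the generator of the master equation and $\mu=-i(E_1-E_0)-\Gamma/2$. The four terms $d_{jk}X_{jk}$ cancel in $(\mathcal L-\mu)X$, and
\begin{equation}
(\mathcal L-\mu)X=y_{21}\left(\gamma\mathcal D+\tfrac\Gamma2\right)X_{21}+O(\epsilon\Gamma).
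\end{equation}
Equation~\eqref{nb} implies $\|b\ket k\|^2\le(k+\frac12)C$, $\|n_b\ket2\|^2\le9.75\,C^2$ and $\|n_b\ket1\|^2\le3.75\,C^2$. Hence $\|\mathcal D(\ket2\!\bra1)\|_1\le4.5\,C$. Using $\gamma C\le\Gamma$ and $\Gamma T\le1$, Duhamel's formula yields
\begin{align}
\|e^{T\mathcal L}X-e^{\mu T}X\|_1&\le T\|(\mathcal L-\mu)X\|_1\nonumber\\
&\le5|y_{21}|+O(\epsilon).
\end{align}
Replacing $X$ by $X_{10}$ at the two ends of the hold costs another $2|y_{21}|+O(\epsilon)$. By Eq.~\eqref{y21} the total error is at most $2\alpha R^{-3/2}+O(\epsilon)$, which proves Eq.~\eqref{mainA}.

It remains to count the photons, allowing for rare runs in which the electron leaves the well. We return to Eqs.~\eqref{master} and~\eqref{ham} and put $w=\hat n/\Lambda$ and $Y=-H/\delta\Lambda^2$. The amplitude $f$ and its total variation are both $O(\delta\Lambda^{3/2})$. Therefore
\begin{equation}
\langle Y\rangle=\tfrac12\langle w^2\rangle+O\left(1+\langle w^2\rangle^{1/2}\right).
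\end{equation}
The commutator with $H$ leaves $\langle Y\rangle$ unchanged. Damping changes it at the rate $\gamma[-\langle w^2\rangle+O(1+\langle w^2\rangle^{1/2})]$, which is bounded above by a constant times $\gamma$. If $w_*=\sup_t\langle w^2\rangle$, the variation of $f$ changes $\langle Y\rangle$ by $O(w_*^{1/4})$ in total. As the sequence lasts less than $2/\gamma$, we find $w_*=O(1+w_*^{1/2})$, so $w_*=O(1)$. Thus $\langle\hat n\rangle=O(\Lambda)$ at all times, and $Q_j=O(\Lambda/\sqrt R)=O(R^2/\epsilon^2)$.

\section*{Entanglement of the clock and its path}
The visibility would also revive for an incoherent mixture of the two spin states. We should therefore check that the many scattered photons do not measure the spin and stop the clock. Start in $\frac12\sum_{s,k=0,1}\ket{s,k}$, and define
\begin{equation}
\ket{\Psi_{\rm id}}=\frac12\sum_{s,k=0,1}e^{-i\Theta_{sk}}\ket{s,k},\quad\Theta_{sk}=\int E_k\big|_{\theta=s\delta}\,dt .
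\end{equation}
Before the closing pulse, the fidelity of the electron's state with $\Psi_{\rm id}$ satisfies
\begin{equation}\label{fid}
F\ge e^{-\Gamma T/2}-O(\epsilon).
\end{equation}

Indeed, in the displaced frame the density matrix is the sum of a positive operator and of the term without jumps of $b$, which evolves under $H-i\gamma n_b/2$. The added term is negligible on the ramps, as before. During the hold it changes the coefficients of $W_2$ by $O(\gamma C/\nu)=O(\epsilon^2)$, so the construction of the dressed states still applies. It shifts $E_k$ by $-\frac i2\gamma(Ck+v^2)+O(\epsilon^2\gamma C)$, where the error follows from Cauchy's estimate for the remainder in Eq.~\eqref{Ek}. Up to $O(\epsilon)$, the amplitude of $\ket{s,k}$ is thus multiplied by $e^{-\gamma(Ck+v^2)T/2}$ for either spin. The average of this factor over $k=0,1$ is at least $e^{-\Gamma T/4}$ by convexity, and Eq.~\eqref{fid} follows.

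At a collapse of the visibility, $\varphi(\delta)-\varphi(0)$ is an odd multiple of $\pi$ and $\Psi_{\rm id}$ is maximally entangled. No separable state has a fidelity above $\frac12$ with it, while $e^{-1/2}>0.6$. For small $\epsilon$ the clock is therefore entangled with its path at every collapse up to $T=1/\Gamma$.

\section*{Experimental parameters}
At $\omega_c/2\pi=140$~GHz one has $\delta/2\pi=159$~Hz and $1/\gamma=103$~ms. Table~\ref{tab} lists the leading-order values of our formulas for $\epsilon=0.05$. We have not evaluated $\epsilon_0$ or the constants in the $O(\epsilon)$ terms, so these entries are design estimates and not certified bounds. The drive power $P\simeq2\hbar\omega_c|f|^2/\gamma$ assumes emission into the two directions of one waveguide mode with matched polarization.

\begin{table}[t]
\caption{Detuning, occupation of the common orbit, hold time $T=1/\Gamma$, energy difference of the arms in quanta, number of revivals and drive power. The first row is the undriven interferometer of Ref.~\cite{Bushev}.}\label{tab}
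\begin{ruledtabular}
\begin{tabular}{ccccccc}
$R$&$\Lambda\delta/2\pi$&$\beta_R^2$&$T$&$L$&$N_m$&$P$\\
\hline
1&--&0&103 ms&1&16&0\\
2&0.36 MHz&450&92 ms&3.5&52&30 nW\\
4&2.0 MHz&3500&69 ms&11&120&6 $\mu$W\\
9&15 MHz&30000&44 ms&39&273&3 mW\\
\end{tabular}
\end{ruledtabular}
\end{table}

The case $R=4$ gives about 120 revivals in a shorter run than the undriven scheme needs for 16. Its power is comparable with the $10~\mu$W that Ref.~\cite{Bushev} expects to deliver to the trap. The main difficulty is stability. A shift of $\omega_c$ enters Eq.~\eqref{ham} exactly as $\theta$ does, so its fluctuations must stay below $\delta/2\pi N_m$, which is $1.5\times10^{-12}\,\omega_c$ for $R=4$. In addition, Eqs.~\eqref{drive} and~\eqref{nu} give $d\ln\nu/d\ln|f|\simeq-\frac12(R-1)(3R+1)$. For $R=4$ the drive amplitude must then be reproducible to about $10^{-7}$. Exchanging the arms and flipping the spin between two equal driven stages would leave only the combination $\Theta_{00}+\Theta_{11}-\Theta_{01}-\Theta_{10}$ and cancel static offsets in the other phases. We have not analysed time-dependent noise or the coupling to the axial motion.

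The model requires $\Lambda\delta\ll\omega_c$, that is $\Lambda\ll10^9$ at 140~GHz. Since $\delta/\omega_c\propto B$ while $\delta/\gamma$ is independent of $B$, a larger $\Lambda$ is accommodated in principle by a lower field and temperature. Finally, our derivations apply to any fixed smaller $\gamma$, with $\frac43\alpha$ replaced by $\gamma/\delta$. The gain from the drive thus multiplies that from cavity-inhibited emission, for which a factor of 140 has been demonstrated~\cite{Peil}, provided that the inhibition is uniform over the band of emitted frequencies.

\section*{Conclusion}
The number $3/(8\pi\alpha)$ limits the single electron clock interferometer only as long as one twin stays at rest. In that case no control improves it appreciably. When both twins travel, the permitted number of revivals grows as the square root of the number of emitted photons, according to Eq.~\eqref{general}, which is sharp at high contrast. A single tone near the relativistic bistability realizes an unbounded gain while keeping the clock entangled with its path, and comes within a factor of order $\sqrt{\ln Q}$ of the optimum. Whether a uniform drive alone can remove this last factor remains open. The two bounds use only the coupling $-\theta\hat n$ and linear damping, so they also apply to other trapped clocks whose motion loses energy to a cold environment.

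\begin{thebibliography}{99}
\bibitem{Hafele} J. C. Hafele and R. E. Keating, Science \textbf{177}, 168 (1972).
\bibitem{Chou} C. W. Chou, D. B. Hume, T. Rosenband, and D. J. Wineland, Science \textbf{329}, 1630 (2010).
\bibitem{Zych} M. Zych, F. Costa, I. Pikovski, and \v{C}. Brukner, Nat. Commun. \textbf{2}, 505 (2011).
\bibitem{Pikovski} I. Pikovski, M. Zych, F. Costa, and \v{C}. Brukner, Nat. Phys. \textbf{11}, 668 (2015).
\bibitem{Margalit} Y. Margalit et al., Science \textbf{349}, 1205 (2015).
\bibitem{Loriani} S. Loriani et al., Sci. Adv. \textbf{5}, eaax8966 (2019).
\bibitem{Roura} A. Roura, Phys. Rev. X \textbf{10}, 021014 (2020).
\bibitem{Sorci} G. Sorci, J. Foo, D. Leibfried, C. Sanner, and I. Pikovski, Phys. Rev. Lett. \textbf{136}, 163602 (2026).
\bibitem{Zeng} S. Zeng, arXiv:2606.12755.
\bibitem{Bushev} P. A. Bushev, J. H. Cole, D. Sholokhov, N. Kukharchyk, and M. Zych, New J. Phys. \textbf{18}, 093050 (2016); arXiv:1604.06217.
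\bibitem{Peil} S. Peil and G. Gabrielse, Phys. Rev. Lett. \textbf{83}, 1287 (1999).
\bibitem{Aharonov} Y. Aharonov and A. C. Elitzur, arXiv:2611.12971.
\bibitem{Brown} L. S. Brown and G. Gabrielse, Rev. Mod. Phys. \textbf{58}, 233 (1986).
\bibitem{Enzer} D. G. Enzer, \emph{Dressed Coherent States of the Anharmonic Oscillator with Damping}, Ph.D. thesis, Harvard University (1996).
\bibitem{Rigo} M. Rigo, G. Alber, F. Mota-Furtado, and P. F. O'Mahony, Phys. Rev. A \textbf{58}, 478 (1998).
\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Springer, New York, 2007), Ch.~I.
\bibitem{Gammelmark} S. Gammelmark and K. M{\o}lmer, Phys. Rev. Lett. \textbf{112}, 170401 (2014).
\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).
\bibitem{Wan} K. Wan and R. Lasenby, Phys. Rev. Research \textbf{4}, 033092 (2022).
\bibitem{Gorecki} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, arXiv:2409.18791.
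\bibitem{Kaplan} A. E. Kaplan, Phys. Rev. Lett. \textbf{48}, 138 (1982).
\bibitem{Gabrielse} G. Gabrielse, H. Dehmelt, and W. Kells, Phys. Rev. Lett. \textbf{54}, 537 (1985).
\bibitem{Drummond} P. D. Drummond and D. F. Walls, J. Phys. A \textbf{13}, 725 (1980).
\bibitem{Toloza} J. H. Toloza, J. Phys. A \textbf{34}, 1203 (2001).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Ch.~II.
\bibitem{Zhang} Y. Zhang, J. C. Curtis, C. S. Wang, R. J. Schoelkopf, and S. M. Girvin, Phys. Rev. A \textbf{105}, 022423 (2022).
\bibitem{Eickbusch} A. Eickbusch et al., Nat. Phys. \textbf{18}, 1464 (2022).
\bibitem{Tiwari} A. Tiwari, C. Cormick, and C. Arenz, arXiv:2602.16655.
\end{thebibliography}

\end{document}
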